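\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathds{1}}

\begin{document}
\title{A short proof of the spectral convergence bound\\ for classical and quantum Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szehr, Reeb and Wolf bounded the distance of a finite classical or quantum Markov chain from its asymptotic evolution in terms of the eigenvalues of the transition map. We give a short and elementary proof of their theorem, for arbitrary bounded semigroups and arbitrary norms, with a smaller prefactor. The main observation is that the distance after $n$ steps is controlled by the absolute sum of the Taylor coefficients of a Blaschke product, multiplied by the tail of that sum beyond $n$. We estimate the sum by the Cauchy--Schwarz inequality, and the tail by comparing the trace of a Toeplitz matrix with its rank. The proof needs no perturbation argument, contour integration or appeal to Spijker's lemma.
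\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The eigenvalues of a finite Markov chain determine the exponential rate at which it settles down. To bound the error after a given number of steps one also needs the prefactor of this exponential, and for a non-normal transition map this is harder to obtain. Szehr, Reeb and Wolf showed that the prefactor, too, can be bounded by spectral data. Let $\cT$ be a linear map on a finite-dimensional space whose powers have norm at most $C$, and let $\cT_\infty$ be its asymptotic part. Write $\mu$ for the spectral radius of $\cT-\cT_\infty$, $d$ for the degree of its minimal polynomial, and $B$ for the Blaschke product with the same zeros as that polynomial. Their main result \cite[Theorem IV.3]{SRW} states that for $n>\mu/(1-\mu)$
\begin{align}
\|\cT^n-\cT_\infty^n\|\leq\mu^{n+1}\,\frac{4Ce^2\sqrt{d}\,(d+1)}{n\left(1-(1+\frac1n)\mu\right)^{3/2}}\,\sup_{|z|=\mu(1+1/n)}\left|\frac{1}{B(z)}\right|.\label{srw}
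\end{align}
Neither reversibility nor irreducibility is assumed, which makes the bound useful for general quantum channels; see \cite{SD} for an application. The purpose of this article is to give a simple, self-contained proof of \eqref{srw}.

Eigenvalue bounds for powers of contractions go back to Pt\'ak and Young \cite{Young,PY}. For power-bounded maps, Nikolski \cite{Nik} reduced such questions to interpolation by absolutely convergent power series. The proof in \cite{SRW} follows his approach. It builds an interpolating function from a second Blaschke product with contracted zeros, writes this function as a contour integral, and gains the factor $1/n$ from Spijker's lemma on the arc length of rational curves \cite{Spijker}. The resolvent estimates of \cite{Szehr,SZ} also rest on contracting the zeros. We are not aware of another proof of \eqref{srw}.

We work only with the Taylor coefficients of $B(z)=\sum_k b_kz^k$ itself. From the identity $B\bar B=1$ on the unit circle we obtain
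\begin{align}
\|\cT^n-\cT_\infty^n\|\leq 2C\,\Big(\sum_{k\geq0}|b_k|\Big)\Big(\sum_{k>n}|b_k|\Big).\label{idea}
\end{align}
Each of the two sums can then be estimated in a few lines. Our contribution is the reduction \eqref{idea} and the proof that results from it. The techniques used for the two sums are known. The first is Hardy's method for Carlson's inequality \cite{Hardy}. The second is a trace argument for Hankel matrices of finite rank, which Nguyen-Cung and Nguyen \cite{NN} recently applied to the Kreiss matrix theorem. We prove both estimates in full.

Section~\ref{prel} fixes notation, and Section~\ref{limit} separates the asymptotic part of the evolution from the decaying part. Section~\ref{coeff} proves \eqref{idea} and the two estimates, and Section~\ref{bounds} combines them. In Section~\ref{comparison} we compare the argument with earlier work, and in Section~\ref{contractive} we apply it to Hilbert space contractions.

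\section{Preliminaries}\label{prel}

\subsection{Bounded semigroups}

Let $\cV\neq\{0\}$ be a finite-dimensional real or complex vector space, and let $\|\cdot\|$ be any norm on the space $\cL(\cV)$ of linear maps on $\cV$. The norm need not be submultiplicative. We say that $(\cT^n)_{n\geq0}$ is a \emph{semigroup bounded by $C$} if $\|\cT^n\|\leq C$ for all $n\geq0$. Stochastic matrices in the 1-to-1 norm and quantum channels in the diamond norm are examples with $C=1$. For real $\cV$, eigenvalues and Jordan forms refer to the complexification.

\subsection{Spectral data}\label{data}

Let $\cA\in\cL(\cV)$ have spectral radius $\mu<1$ and minimal polynomial $m(z)=\prod_{i=1}^d(z-\lambda_i)$, where roots are repeated according to their multiplicity. (The degree $d$ is denoted by $|m|$ in \cite{SRW}.) We put
\begin{align*}
q(z)=\prod_{i=1}^d(1-\bar\lambda_iz)=\sum_{l=0}^dq_lz^l,\qquad B(z)=\frac{m(z)}{q(z)}=\sum_{k\geq0}b_kz^k .
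\end{align*}
The Taylor series of $1/q$ and of the Blaschke product $B$ converge absolutely for $|z|<1/\mu$. Factor by factor one checks that
\begin{align}
B(z)\,\overline{B(1/\bar z)}=1.\label{reflect}
\end{align}
In particular $|B|=1$ on the unit circle. For $s\in(\mu,1)$ we abbreviate
\begin{align*}
M(s)=\sup_{|z|=s}\left|\frac1{B(z)}\right|.
\end{align*}
If $\cV$ is real, then $m$, $q$ and $B$ have real coefficients, and so does every series that we evaluate at $\cA$ below.

\section{Limiting behavior}\label{limit}

The asymptotic part of $\cT$ is $\cT_\infty=\sum_{|\lambda|=1}\lambda\cP_\lambda$, where $\cP_\lambda$ is the spectral projector of $\cT$ for the eigenvalue $\lambda$. The following facts are standard, compare \cite[Lemma III.1]{SRW}. We include the proof.

\begin{lemma}\label{split}
Let $(\cT^n)_{n\geq0}$ be a semigroup bounded by $C$. Then $\cA=\cT-\cT_\infty$ has spectral radius less than $1$, $\cA^n=\cT^n-\cT_\infty^n$ for $n\geq1$, and $\|\cA^n\|\leq2C$ for $n\geq0$.
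\end{lemma}

\begin{proof}
A Jordan block has bounded powers only if its eigenvalue lies in the open unit disc, or lies on the unit circle and the block has size one. In a Jordan basis we therefore have
\begin{align*}
\cT=U\oplus R,\qquad\cT_\infty=U\oplus0,\qquad\cA=0\oplus R,
\end{align*}
with $U$ diagonal and unitary and $R$ of spectral radius less than $1$. This gives the first two claims. By compactness some subsequence $(U^{l_j})_j$ converges. Then $n_j=l_{2j}-l_j\to\infty$ and $U^{n_j}\to\id$, so $\cT^{n+n_j}\to\cT_\infty^n$ for every $n\geq1$. Hence $\|\cT_\infty^n\|\leq C$ and $\|\cA^n\|\leq2C$. Finally, $\cA^0=\cT^0$.
\end{proof}

\section{Main result: Convergence from Taylor coefficients}\label{main}

\subsection{Powers of a map and the coefficients of its Blaschke product}\label{coeff}

In this subsection $\cA$ and its spectral data are as in Section~\ref{data}, and $\|\cA^k\|\leq C'$ for all $k\geq0$.

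For an absolutely convergent Fourier series $f(z)=\sum_{j\in\mathbb Z}f_jz^j$ on the unit circle we write $\|f\|_W=\sum_j|f_j|$. Multiplying out shows that $\|fh\|_W\leq\|f\|_W\|h\|_W$. Series without negative powers can be evaluated at $\cA$ term by term. This evaluation respects products, and the triangle inequality gives $\|f(\cA)\|\leq C'\|f\|_W$. In particular $B(\cA)=m(\cA)\,(1/q)(\cA)=0$.

The first lemma is the key step.

\begin{lemma}\label{key}
For every $n\geq0$,
\begin{align*}
\|\cA^n\|\leq C'\,\|B\|_W\sum_{k>n}|b_k|.
\end{align*}
\end{lemma}

\begin{proof}
Consider the power series
\begin{align*}
g(z)=z^n-B(z)\sum_{k=0}^n\bar b_kz^{n-k}.
\end{align*}
Since $B(\cA)=0$, we have $g(\cA)=\cA^n$. On the unit circle $z^n=z^nB(z)\overline{B(z)}=B(z)\sum_{k\geq0}\bar b_kz^{n-k}$, so there
\begin{align}
g(z)=B(z)\sum_{k>n}\bar b_kz^{n-k}.\label{tailform}
\end{align}
Hence $\|\cA^n\|\leq C'\|g\|_W\leq C'\|B\|_W\sum_{k>n}|b_k|$.
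\end{proof}

The next two lemmas bound the two factors.

\begin{lemma}\label{sum}
It holds that $\|B\|_W\leq2\sqrt{2d/(1-\mu)}$.
\end{lemma}

\begin{proof}
On the unit circle each factor $(z-\lambda_i)/(1-\bar\lambda_iz)$ has modulus $1$, and its derivative has modulus $(1-|\lambda_i|^2)/|1-\bar\lambda_iz|^2\leq(1+\mu)/(1-\mu)$. Thus $|B'|\leq L:=d(1+\mu)/(1-\mu)$ there. By Parseval's identity the sequences $(b_k)_k$ and $(kb_k/L)_k$ both have $\ell^2$-norm at most $1$, so their sum has $\ell^2$-norm at most $2$. The Cauchy--Schwarz inequality and comparison with an integral give
\begin{align*}
\sum_{k\geq0}|b_k|\leq\Big(\sum_{k\geq0}(1+k/L)^2|b_k|^2\Big)^{1/2}\Big(\sum_{k\geq0}(1+k/L)^{-2}\Big)^{1/2}\leq2\sqrt{1+L}.
\end{align*}
Finally, $1+L\leq d+L=2d/(1-\mu)$.
\end{proof}

\begin{lemma}\label{decay}
For $s\in(\mu,1)$ and $k\geq1$ it holds that $|b_k|\leq\min\{1,d/k\}\,M(s)\,s^k$.
\end{lemma}

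\begin{proof}
Let $f(z)=B(z/s)=\sum_tc_tz^t$, so that $c_t=b_ts^{-t}$. This series converges absolutely on the unit circle, where $|f(z)|=1/|B(sz)|\leq M(s)$ by \eqref{reflect}. Consider the $k\times k$ Toeplitz matrix
\begin{align*}
\Gamma=(c_{k+i-j})_{i,j=1}^k,\qquad\text{whose trace is }kc_k.
\end{align*}
For $x\in\mathbb C^k$, the entry $(\Gamma x)_i$ is the coefficient of $z^{k+i}$ in $f(z)\sum_jx_jz^j$. By Parseval's identity $\|\Gamma x\|_2\leq M(s)\|x\|_2$, so every eigenvalue of $\Gamma$ has modulus at most $M(s)$.

Next, $q(z/s)f(z)=m(z/s)$ is a polynomial of degree $d$, and $q_0=1$. Therefore $c_t=-\sum_{l=1}^dq_ls^{-l}c_{t-l}$ for all $t>d$. The indices occurring in row $i$ of $\Gamma$ are at least $i$, so each row after the $d$-th is a linear combination of the $d$ rows above it. Thus $\Gamma$ has rank at most $\min\{k,d\}$, and hence at most that many non-zero eigenvalues, counted with multiplicity. Summing the eigenvalues gives $k|c_k|\leq\min\{k,d\}\,M(s)$.
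\end{proof}

\subsection{The convergence bound}\label{bounds}

We state the result for an arbitrary radius $s$.

\begin{theorem}\label{result}
Let $(\cT^n)_{n\geq0}$ be a semigroup bounded by $C$, and let $\mu$, $d$ and $B$ be the spectral data of $\cT-\cT_\infty$. Then for all $n\geq1$ and $s\in(\mu,1)$,
\begin{align*}
\|\cT^n-\cT_\infty^n\|\leq s^{n+1}\,\min\Big\{1,\frac{d}{n+1}\Big\}\,\frac{4\sqrt2\,C\sqrt d}{(1-s)\sqrt{1-\mu}}\,\sup_{|z|=s}\left|\frac1{B(z)}\right|.
\end{align*}
\end{theorem}

The choice $s=\mu(1+1/n)$ gives the theorem of Szehr, Reeb and Wolf with a smaller prefactor.

\begin{corollary}\label{cor}
If $\mu>0$ and $n>\mu/(1-\mu)$, then
\begin{align*}
\|\cT^n-\cT_\infty^n\|\leq\mu^{n+1}\,\frac{4\sqrt2\,Ce\,d^{3/2}}{n\left(1-(1+\frac1n)\mu\right)\sqrt{1-\mu}}\,\sup_{|z|=\mu(1+1/n)}\left|\frac1{B(z)}\right|.
\end{align*}
In particular, Inequality~\eqref{srw} holds.
\end{corollary}

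For $\mu=0$ the right-hand side of \eqref{srw} has the form $0\cdot\infty$. Theorem~\ref{result} still applies in this case, and yields \eqref{srw} with any sufficiently small positive number in place of $\mu$. The theorem also contains the geometric estimate of \cite[Corollary IV.5]{SRW}. For this one keeps $s$ fixed and bounds the minimum by $1$, which improves the prefactor $4Ce\sqrt d\,(1-s)^{-3/2}$ given there.

\begin{proof}[Proof of Theorem~\ref{result}]
By Lemma~\ref{split}, Lemma~\ref{key} applies to $\cA=\cT-\cT_\infty$ with $C'=2C$ and gives \eqref{idea}. Lemma~\ref{sum} bounds the first sum in \eqref{idea} by $2\sqrt{2d/(1-\mu)}$. Lemma~\ref{decay} bounds the second by a geometric series,
\begin{align}
\sum_{k>n}|b_k|\leq\min\Big\{1,\frac d{n+1}\Big\}\,M(s)\,\frac{s^{n+1}}{1-s}.\label{tail}
\end{align}
Multiplying the two bounds proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
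The assumptions say that $s=\mu(1+1/n)$ lies in $(\mu,1)$. Bound the minimum in Theorem~\ref{result} by $d/(n+1)$ and use
\begin{align*}
\frac{s^{n+1}}{n+1}=\frac{\mu^{n+1}}{n}\Big(1+\frac1n\Big)^n\leq\frac{e\,\mu^{n+1}}n.
\end{align*}
The resulting bound is the right-hand side of \eqref{srw} multiplied by $\frac{\sqrt2}{e}\cdot\frac d{d+1}\cdot\sqrt{\frac{1-s}{1-\mu}}<1$.
\end{proof}

\subsection{Comparison with earlier work}\label{comparison}

The proof of \eqref{srw} is now complete. We describe what has been removed from the original argument and where the remaining ingredients come from.

\subparagraph*{The original proof.} As in \cite{Nik,SRW}, we replace $z^n$ by a function that has the same value at $\cA$ and a small Wiener norm $\|\cdot\|_W$. The argument of \cite{SRW} then takes five steps:
\begin{enumerate}
\item It perturbs the map so that $m$ has simple roots, and passes to the limit at the end.
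\item It writes down a Lagrange-type interpolant based on a Blaschke product with zeros $r\lambda_i$, and dilates it in order to control its Wiener norm.
\item It converts the interpolant into a contour integral and integrates by parts.
\item It invokes Spijker's lemma.
\item It compares the auxiliary Blaschke product with $B$ and chooses $r$.
\end{enumerate}
None of these steps occurs above. Our function $g$ is defined in the same way for simple and for multiple roots, and \eqref{tailform} displays it as a product whose Wiener norm can be bounded directly. The only tools from analysis are Parseval's identity, the Cauchy--Schwarz inequality and a convergent subsequence.

\subparagraph*{The ingredients.} The function $g$ is the orthogonal projection of $z^n$ onto the model space $H^2\ominus BH^2$, and \eqref{tailform} is an instance of the standard formula for this projection \cite{TS}. The point of Lemma~\ref{key} is to estimate this formula in the Wiener algebra of the circle, where negative powers are allowed.

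Up to the value of the constant, Lemma~\ref{sum} is a special case of an inequality of Baranov and Zarouf for rational functions, stated as Theorem~1 in \cite{ABZ}. Its proof is the weighted Cauchy--Schwarz argument of \cite{Hardy}.

The inequality of Lemma~\ref{decay} also follows from Cauchy's estimate and Spijker's lemma. The matrix $\Gamma$ is a Hankel matrix with its columns reversed, and the bounds on its norm and rank are the easy halves of the theorems of Nehari and Kronecker \cite{Peller}. They are combined with a trace in the same way in \cite[Lemma 3.1]{NN}, for selfadjoint Hankel operators.

\subsection{Contractions on a Hilbert space}\label{contractive}

The bound of \cite{SRW} for contractive semigroups has a separate proof there, which uses model operators, an extremal problem in $H^1$ and Spijker's lemma. It too follows from \eqref{tailform}. We use von Neumann's inequality \cite{Paulsen}: if $X$ is a contraction on a complex Hilbert space and $f$ is a power series with $\|f\|_W<\infty$, then the operator norm satisfies $\|f(X)\|_\infty\leq\sup_{|z|=1}|f(z)|$.

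\begin{proposition}
Let $\cV$ be a Hilbert space and $\|\cT\|_\infty\leq1$. With the notation of Theorem~\ref{result}, for all $n\geq1$ and $s\in(\mu,1)$,
\begin{align*}
\|\cT^n-\cT_\infty^n\|_\infty\leq\min\Big\{1,\frac d{n+1}\Big\}\,\frac{s^{n+1}}{1-s}\,\sup_{|z|=s}\left|\frac1{B(z)}\right|.
\end{align*}
\end{proposition}

\begin{proof}
Complexification preserves operator norms, so we may take $\cV$ complex. In the notation of the proof of Lemma~\ref{split}, $\cP=\lim_j\cT^{n_j}=\id\oplus0$ is a projector of norm at most $1$, hence orthogonal. Thus $\cA=\cT(\id-\cP)$ is a contraction. By von Neumann's inequality and \eqref{tailform},
\begin{align*}
\|\cA^n\|_\infty=\|g(\cA)\|_\infty\leq\sup_{|z|=1}|g(z)|\leq\sum_{k>n}|b_k|,
\end{align*}
and \eqref{tail} finishes the proof.
\end{proof}

Taking $s=\mu(1+1/n)$ and using $1/(1-s)\leq2/(1-s^2)$ recovers \cite[Proposition IV.8]{SRW}.

\section{Conclusions}

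The spectral convergence bound of Szehr, Reeb and Wolf reduces to two elementary facts about the Taylor coefficients of one Blaschke product. Their absolute sum accounts for the factor $\sqrt d$, and the linear recurrence that they satisfy accounts for the factor $d/n$. The same reduction gives the geometric estimate and the bound for contractions. Inequality~\eqref{idea} may also be useful on its own, since it has no free parameter and its right-hand side can be computed from the minimal polynomial.

\end{document}
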